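\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Strict monotonicity in dimension and thickness\\
for percolation of smooth Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider excursion sets of a smooth stationary Gaussian field restricted to a slab. We prove that the critical level is a strictly increasing and locally Lipschitz function of the cross-section of the slab. In particular, the critical level of the Bargmann--Fock field increases strictly with the dimension, which was known only from dimension two to three. The comparison uses neither positive association nor planar duality.
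\end{abstract}

\section{Introduction}

Let $f$ be the Bargmann--Fock field on $\R^d$, the centred Gaussian field with covariance $e^{-\|x-y\|^2/2}$, and let $\ell_c(d)$ be the level above which $\{f>\ell\}$ has no unbounded component. The restriction of $f$ to a hyperplane is again a Bargmann--Fock field, so $\ell_c(d)\le\ell_c(d+1)$. Rivera and Vanneuville~\cite{RV} proved that $\ell_c(2)=0$, and Duminil-Copin, Rivera, Rodriguez and Vanneuville~\cite{DRRV} proved that $\ell_c(3)>0$. The latter proof glues planar crossings inside a thick slab, by means of Russo--Seymour--Welsh estimates and the FKG inequality. To our knowledge, the inequality $\ell_c(d)<\ell_c(d+1)$ has remained open for every $d\ge3$.

For Bernoulli percolation such inequalities are classical. The critical probability drops when a dimension is added or a slab is made thicker, by the enhancement method of Menshikov~\cite{Men} and Aizenman and Grimmett~\cite{AG}; see~\cite{BBR} for its precise scope. The method has been extended to Poisson models~\cite{FPR} and to covering maps~\cite{MS}. It consists in rewriting the configuration near a pivotal point, at bounded cost, while leaving the rest untouched.

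Both parts of this operation fail for smooth Gaussian fields. The Bargmann--Fock field is analytic, so it cannot be changed in one place without being changed everywhere. It is also unbounded, and pivotal points could a priori sit where it is atypically large and changes are expensive. The lack of finite energy is already a main obstacle in~\cite{DRRV}. Other basic results are available: the planar critical level is zero without positive association~\cite{MRV}, and for the Bargmann--Fock field the phase transition is sharp in all dimensions and thick slabs approximate the critical level~\cite{Sev}.

In this paper we study slabs $\R^d\times K$, where $d\ge2$ and $K$ is compact and convex, possibly a point. We show that every enlargement of $K$ raises the critical level, by an amount at most proportional to the enlargement. For the Bargmann--Fock field, the critical level of $\R^d\times[0,t]$ therefore moves from $\ell_c(d)$ to $\ell_c(d+1)$ with no flat pieces and no jumps. Also, the nodal set percolates in every slab $\R^2\times[0,t]$ with $t>0$, however thin.

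The main idea comes from de Lima, Rolla and Valesin~\cite{LRV}, who credit it to Teixeira; see also~\cite{SV}. To trade one parameter of a percolation model on a tree against another, they single out a state of a tile which is the worst possible without the extra edges and the best possible with them. Such a state can be used without knowing how paths run outside the tile. We construct two states of this kind for Gaussian fields.

In \S\ref{sec:def}, we define the model and state the results.

In \S\ref{sec:level}, we surround a tile by a shell. When the shell is low it cuts every path, and when it is raised it joins all of them. A well-placed shell costs much less than the large values of the field that it encloses, so large values carry little influence. This gives the Lipschitz bound. Paying for rare events with a small change of level, along an interpolation, follows the approach of~\cite{DGRS,Sev}.

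In \S\ref{sec:slabs}, we prove the strict inequality. We fill a tile with a fine comb, whose teeth are dead ends in the smaller slab and are all joined in the larger one. The field can only imitate the comb approximately, and the estimate of \S\ref{sec:level} absorbs the error. The proof ends with a differential inequality, as in~\cite{AG}.

One limitation should be pointed out. Imitating the comb takes all frequencies, so our argument does not apply to band-limited fields or to monochromatic waves.

\section{Definitions and results}\label{sec:def}

Fix integers $n>d\ge2$ and write points of $\R^n$ as $(x,z)\in\R^d\times\R^{n-d}$. We write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the Euclidean norm. Let $W$ be white noise on $\R^n$ and let $f=q*W$. We assume throughout that
\begin{equation}\label{eq:ass}
q\text{ is a real Schwartz function whose Fourier transform has no zeros.}
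\end{equation}
The Bargmann--Fock field corresponds to $q(w)=(2/\pi)^{n/4}e^{-\|w\|^2}$. We do not require isotropy, and the covariance may change sign.

For a closed convex set $S\subseteq\R^n$, let
\[
\ell_c(S)=\sup\big\{\ell:\ \{f>\ell\}\cap S\text{ a.s.\ has an unbounded component}\big\}.
\]
A \emph{slab} is a set $S_K=\R^d\times K$, with $K\subseteq\R^{n-d}$ non-empty, compact and convex. By~\cite[Theorem~3.1]{Mui}, the critical level of a smooth stationary Gaussian field in dimension at least two is finite if its covariance decays polynomially. Applying this to $f$ and to its restriction to a plane, we can fix $\ell_0$ such that $|\ell_c(S_K)|\le\ell_0-1$ for all $K$.

Our main result is the following.

\begin{theorem}\label{thm:strict}
If $K\subsetneq K'$, then $\ell_c(S_K)<\ell_c(S_{K'})$.
\end{theorem}

The next result bounds the same difference from above. Here $d_H$ is the Hausdorff distance.

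\begin{theorem}\label{thm:lip}
For every ball $K_0$ there is a constant $C$ such that
\[
\ell_c(S_{K'})\le\ell_c(S_K)+C\,d_H(K,K')\qquad\text{whenever }K\subseteq K'\subseteq K_0 .
\]
\end{theorem}

\begin{corollary}\label{cor:BF}
For the Bargmann--Fock field and every $d\ge2$, the following hold.
\begin{enumerate}
\item[(i)] $\ell_c(d)<\ell_c(d+1)$.
\item[(ii)] The map $t\mapsto\ell_c(\R^d\times[0,t])$ is an increasing homeomorphism from $[0,\infty)$ onto $[\ell_c(d),\ell_c(d+1))$.
\item[(iii)] For every $t>0$ and all $\ell$ close enough to $0$, the set $\{f=\ell\}\cap(\R^2\times[0,t])$ a.s.\ has an unbounded component.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:strict} gives $\ell_c(d)<\ell_c(\R^d\times[0,1])\le\ell_c(d+1)$, which is (i). By the two theorems, the map in (ii) is strictly increasing and continuous. Its limit is $\ell_c(d+1)$ by Severo's theorem~\cite{Sev} that, at every level below $\ell_c(d+1)$, percolation occurs in $\R^2\times[0,t]^{d-1}$ for large $t$.

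For (iii), let $S=\R^2\times[0,t]$. Then $\ell_c(S)>\ell_c(2)=0$. By symmetry, for $|\ell|<\ell_c(S)$ there are unbounded components $U$ of $\{f>\ell\}\cap S$ and $V$ of $\{f<\ell\}\cap S$. Let $V'$ be the component of $S\setminus\overline U$ containing $V$. Both $\overline{V'}$ and $S\setminus V'$ are closed and connected. Convex sets are unicoherent, so their intersection, which is the boundary of $V'$ in $S$, is connected. It lies in $\{f=\ell\}$. It is unbounded because $S\cap\{|x|>R\}$ is connected and meets both $U$ and $V$, for every $R$.
\end{proof}

We will detect percolation through the quantity
\[
\theta(K,\ell)=\lim_{\rho\to\infty}\lim_{R\to\infty}
\P\big(\{f>\ell\}\cap S_K\text{ contains a path from }\{|x|\le\rho\}\text{ to }\{|x|\ge R\}\big).
\]
It satisfies
\begin{equation}\label{eq:crit}
\ell<\ell_c(S_K)\quad\Longrightarrow\quad\theta(K,\ell)=1\quad\Longrightarrow\quad\ell\le\ell_c(S_K).
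\end{equation}
For the second implication, note that if $\ell'<\ell$ then the compact set $\{f\ge\ell\}\cap S_K\cap\{|x|\le\rho\}$ meets only finitely many components of $\{f>\ell'\}\cap S_K$.

\section{Compensation by the level}\label{sec:level}

In this section we bound the influence of a tile by the effect of a small change of level, and deduce Theorem~\ref{thm:lip}. Fix $K\subseteq K'\subseteq K_0$, with $K_0$ a closed ball. Inequalities between functions are understood on $\R^d\times K_0$. Constants $c,C>0$ may change from line to line. They depend only on $q,d,K_0,\ell_0$, unless a subscript says otherwise.

For $k\in\Z^d$ and an integer $L\ge0$, let
\[
\Sigma_k(L)=k+(-L-\tfrac12,L+\tfrac12)^d .
\]
We say that $(x,z)$ is in, or outside, a subset of $\R^d$ when $x$ is. For a function $a$ on $\R^n$, we write $a_k$ for its translate by $(k,0)$.

\paragraph{The size of the noise.}
For $w\in\Z^n$, let $M_w$ be the supremum of the absolute value of the Brownian sheet obtained by integrating $W$ in the cube $Q_w=w+[-\frac12,\frac12]^n$. Integration by parts in each coordinate gives
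\[
|W(a\one_{Q_w})|\le CM_w\max_{|\alpha|_1\le n}\sup_{Q_w}|\partial^\alpha a| .
\]
For $k\in\Z^d$, put
\[
N_k=\sum_{j\in\Z^{n-d}}(1+|j|)^{-n}M_{(k,j)},\qquad
X_k=1+\sum_{j\in\Z^d}\omega(j-k)N_j,\qquad\omega(x)=(1+\|x\|^2)^{-d}.
\]
The variable $N_k$ depends only on the noise in the \emph{column} $\Sigma_k(0)\times\R^{n-d}$. The $N_k$ are i.i.d., and $\E e^{cN_k^2}\le2$ by convexity and the Gaussian tail of $M_w$. The contribution $f^{(k)}$ of this column to $f$ satisfies
\begin{equation}\label{eq:column}
|f^{(k)}(x,z)|+\|\nabla f^{(k)}(x,z)\|\le CN_k(1+|x-k|)^{-3d}.
\end{equation}
Call $a$ \emph{tame} if its derivatives of order at most $n$ are $O(\omega(x)(1+|z|)^{-n})$ on $\R^n$. In that case
\begin{equation}\label{eq:tame}
|W(a_k)|\le C_aX_k .
\end{equation}

We need two positive functions in the Cameron--Martin space. Take
\[
a^\psi(x,z)=\pm\,\omega(x/T)(1+\|z/T\|^2)^{-n/2},
\]
with the sign of $\int q$. As $T\to\infty$, the ratio $(q*a^\psi)/a^\psi$ tends uniformly to $\int q\ne0$. So for a large fixed $T$, the function $\psi=q*a^\psi$ is comparable to $\omega(x)$. Using $\omega^2$ in place of $\omega$ and multiplying by a constant, we get a second function $\varphi=q*a^\varphi$. Both $a^\psi$ and $a^\varphi$ are tame, and
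\[
c\,\omega\le\psi\le C\omega,\qquad c\,\omega^2\le\varphi\le C\omega^2,\qquad
\varphi\le\psi,\qquad\|\nabla\varphi\|+\|\nabla\psi\|\le C\omega .
\]

The Cameron--Martin formula reads $\E H(f)=\E[H(f+q*a)e^{-W(a)-\|a\|_2^2/2}]$. Hence, if $H\ge0$ and $|W(a)|\le\lambda$ on an event $G$, then
\begin{equation}\label{eq:CM}
\E[\one_G\,H(f+q*a)]\le e^{\lambda+\|a\|_2^2/2}\,\E H(f).
\end{equation}
We will also use the following one-dimensional fact.

\begin{lemma}\label{lem:avg}
Let $H$ be the indicator of an increasing event for functions on $\R^d\times K_0$. Let $h\in\{\varphi_k,\psi_k\}$, $Y\in\{1,X_k\}$ and $\zeta>0$. Then
\[
\E\big[\one_{\zeta Y\le1/2}\big(H(f+\zeta Yh)-H(f-\zeta Yh)\big)\big]
\le C\zeta\,\E\big[Y\big(H(f+h)-H(f-h)\big)\big].
\]
\end{lemma}

\begin{proof}
Write $h=q*a$ and $W=Za+W^\perp$, where $Z=W(a)/\|a\|_2^2$ is independent of $W^\perp$. Condition on $W^\perp$. Then $H(f)$ is a non-decreasing function of $Z$. If it is constant, both sides vanish; otherwise let $t$ be its jump. As a function of $Z$, the variable $Y$ is at least $1$ and $C$-Lipschitz. So it is comparable to its value $Y(t)$ when $|Z-t|\le1$. The left-hand side is thus at most $\P(|Z-t|\le\frac12\wedge C\zeta Y(t))$, and the expectation on the right is at least $c\,Y(t)\P(|Z-t|\le1)$.

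It remains to note that the density of $Z$ at any $y$ with $|y-t|\le\frac12$ is at most $C\,\P(|Z-t|\le1)$. Indeed, on one of the intervals $[y-\frac12,y]$ and $[y,y+\frac12]$, the density is at least a constant times its value at $y$.
\end{proof}

\paragraph{Crossings and tiles.}
A \emph{domain} is a closed set $D\subseteq\R^n$ whose fibre over each $x\in\R^d$ is either $K$ or $K'$. Fix a domain and $R\ge4\rho\ge4$. A \emph{crossing} is a path in $D$ from $A=\{|x|\le\rho\}$ to $B=\{|x|\ge R\}$. For a continuous function $u$, let $F(u)$ indicate that $u>0$ along some crossing. Given a tile $\Sigma_k(L)$, define also
\begin{itemize}
\item $F^0(u)=1$ if some crossing avoids $\Sigma_k(L)$ and has $u>0$ at all its points;
\item $F^1(u)=1$ if some crossing has $u>0$ at all its points outside $\Sigma_k(L)$.
\end{itemize}
These are indicators of open increasing events, and $F^0\le F\le F^1$. Moreover, $F^0$ and $F^1$ do not depend on the values of $u$ in the tile.

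\begin{lemma}\label{lem:shell}
Let $s\ge L$. Suppose that $\Sigma=\Sigma_k(s)$ does not contain $[-\rho,\rho]^d$, and does not meet both $A$ and $B$.
\begin{enumerate}
\item[(a)] If $u'\ge u$ outside $\Sigma$ and $u'>0$ on $\partial\Sigma$, then $F(u')\ge F^1(u)$.
\item[(b)] If $u'\le u$ outside $\Sigma$ and $u'\le0$ on $\partial\Sigma$, then $F(u')\le F^0(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $D$ over $\partial\Sigma$, which we call the shell, is path-connected. This is because $d\ge2$ and the fibres are convex and contain $K$. If $A$ or $B$ meets $\Sigma$, then it also meets the shell. So a crossing which visits $\Sigma$ can be rerouted to use only the shell and its own points outside $\Sigma$. This gives (a). In (b), a crossing with $u'>0$ avoids the shell. It cannot lie inside $\Sigma$, so it lies outside.
\end{proof}

Let $m$ be a deterministic $C^1$ function with $|m|+\|\nabla m\|\le\ell_0+1$, and set $g=f+m$. By~\eqref{eq:column},
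\begin{equation}\label{eq:size}
|g|+\|\nabla g\|\le C_LX_k\qquad\text{on the closure of }\Sigma_k(L).
\end{equation}
For $h=q*a$ with $a\in L^2$, define the \emph{influence}
\[
I(h)=\frac{\mathrm d}{\mathrm dt}\,\E F(g+th)\Big|_{t=0}=\E[F(g)W(a)].
\]
It is linear in $h$ and non-negative when $h\ge0$, hence monotone in $h$. We compare it with
\[
\Delta_{k,L}=F^1(g+2\psi_k)-F^0(g-2\psi_k).
\]
This variable bounds the effect of any change of $g$ in the tile, combined with a change of at most $2\psi_k$ outside it.

\begin{proposition}\label{prop:key}
For every $L$ there is $C_L$ such that, for all $D,\rho,R,m$ and $k$,
\[
\E[X_k\,\Delta_{k,L}]\le C_L\big(I(\psi_k)+e^{-|k|-\rho}\big).
\]
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_{k,L}$. Let $r_0\ge L$ be a large integer, to be fixed at the end, and call the numbers $2^ir_0$, $i\ge0$, \emph{scales}. Constants without a subscript do not depend on $r_0$.

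\emph{Step 1: choosing a scale.}
Let $V(r)=\sum_{|j-k|\le r}N_j^2$. For a scale $r$ and an integer $\nu\ge1$, write $v=\nu r^{d+1}$. Let $\mathcal E(r,\nu)$ be the event that
\[
V(r')\le\nu(r')^{d+1}\ \text{ for all scales }r',\qquad\text{and}\qquad V(r)\ge v/2,
\]
where the second condition is omitted if $(r,\nu)=(r_0,1)$. These events cover almost all outcomes. Indeed, $V(r)/r^{d+1}\to0$ a.s., so its supremum over scales is attained. If the supremum is at most $1$, take $(r_0,1)$. Otherwise let $\nu$ be its ceiling and $r$ a maximiser.

Since $\E e^{cV(r)}\le2^{(2r+1)^d}$, for large $r_0$ we have
\begin{equation}\label{eq:tail}
\P(V(r)\ge v/2)\le e^{-cv}\le\tfrac12 .
\end{equation}
So for every pair $(r,\nu)$, including $(r_0,1)$, the second condition has probability at most $C_{r_0}e^{-cv}$.

Let $G\supseteq\mathcal E(r,\nu)$ be the event that $V(r')\le2\nu(r')^{d+1}$ for all scales $r'\ge r$. On $G$,
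\begin{equation}\label{eq:energy}
\sum_{|i-k|\le3r}X_i^2\le Cv .
\end{equation}
To see this, use $X_i^2\le C+C\sum_j\omega(i-j)N_j^2$. The sum of $\omega(i-j)$ over $|i-k|\le3r$ is at most $C$ for all $j$, and at most $Cr^d|j-k|^{-2d}$ for $|j-k|>8r$. The latter $j$ contribute at most $C\sum_{r'>r}\nu r^d(r')^{1-d}\le Cv$, the sum being over scales. In particular $X_k\le C\sqrt v$ on $G$.

If $10r<|k|+\rho$, then every $\Sigma_k(s)$ with $s<3r$ either misses $A$ or has side less than $2\rho$. It therefore satisfies the hypothesis of Lemma~\ref{lem:shell}. The pairs with $10r\ge|k|+\rho$ contribute to $\E[X_k\Delta]$ at most the sum of $C_{r_0}\sqrt v\,e^{-cv}$ over these pairs. Since $v\ge\nu r^3$, this is at most $C_{r_0}e^{-|k|-\rho}$. From now on, fix a pair with $10r<|k|+\rho$.

\emph{Step 2: building the shell.}
Resample the columns with $|j-k|\le r$, and mark the resulting objects with a prime. Suppose that $\mathcal E(r,\nu)$ holds and $V'(r)\le v$. Then the new noise belongs to $G$. By~\eqref{eq:column} and the Cauchy--Schwarz inequality, for $|x-k|\ge2r$ we have
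\[
|g-g'|+2\psi_k\le C\sqrt{r^dv}\,|x-k|^{-3d}+2\psi_k\le\lambda\psi_k,\qquad
\text{where }\lambda=C\sqrt{v/r}.
\]
By~\eqref{eq:energy}, there is an integer $s\in[2r,3r)$ with $\sum_{|i-k|=s}(X_i')^2\le Cv/r$. The closures of the cubes $\Sigma_i(0)$ with $|i-k|=s$ cover $\partial\Sigma_k(s)$. So by~\eqref{eq:size}, we can choose positive integers $c_i\le CX'_i$ such that the function
\begin{equation}\label{eq:b}
b=\lambda\psi_k+\sum_{|i-k|=s}c_i\psi_i,\qquad\text{with }\sum c_i^2\le Cv/r,
\end{equation}
exceeds $|g'|$ on $\partial\Sigma_k(s)$. Lemma~\ref{lem:shell} gives
\[
F(g'+b)\ge F^1(g+2\psi_k),\qquad F(g'-b)\le F^0(g-2\psi_k).
\]
Thus $g'-b$ is at least as bad as any state of the tile, and adding $2b$ makes it at least as good as any.

Let $\mathcal B$ be the deterministic family of all functions of the form~\eqref{eq:b}. Counting compositions of integers gives $|\mathcal B|\le r\,2^{Cv/r}$. The event $V'(r)\le v$ is independent of the old noise and has probability at least $\frac12$. The variable $V(r)$ is independent of the new noise. Therefore
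\begin{equation}\label{eq:resample}
\E[\Delta\,\one_{\mathcal E(r,\nu)}]\le C_{r_0}e^{-cv}\sum_{b\in\mathcal B}
\E\big[\one_G\big(F(g+b)-F(g-b)\big)\big].
\end{equation}

\emph{Step 3: the cost of the shell.}
Each $b\in\mathcal B$ equals $q*a$ with $a=\lambda a_k^\psi+\sum c_ia_i^\psi$. As $|\langle a_i^\psi,a_j^\psi\rangle|\le C\omega(i-j)$, we have $\|a\|_2^2\le Cv/r$. By~\eqref{eq:tame}, \eqref{eq:energy} and the Cauchy--Schwarz inequality, $|W(a)|\le Cv/\sqrt r$ on $G$. Divide the segment from $-b$ to $b$ into $2N$ equal steps, and apply~\eqref{eq:CM} to each of them. This gives
\[
\E\big[\one_G\big(F(g+b)-F(g-b)\big)\big]\le e^{Cv/\sqrt r}\,2N\,\E[F(g+b/N)-F(g)].
\]
As $N\to\infty$, the right-hand side tends to $2e^{Cv/\sqrt r}I(b)$. Since $\psi_i\le Cr^{2d}\psi_k$ for $|i-k|\le3r$, we have $b\le Cv^3\psi_k$, and so $I(b)\le Cv^3I(\psi_k)$. Together with~\eqref{eq:resample},
\[
\E[X_k\Delta\,\one_{\mathcal E(r,\nu)}]\le C_{r_0}\,v^5\,e^{-cv+Cv/\sqrt r}\,I(\psi_k).
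\]
Now fix $r_0$ so large that $C/\sqrt{r_0}\le c/2$, and sum over $r$ and $\nu$.
\end{proof}

In both theorems we pass from $S_K$ to $S_{K'}$ by adding pieces $P_k$, indexed by a finite set $\Lambda\subseteq\Z^d$. For $\sigma\subseteq\Lambda$, let $F_\sigma$ be the function $F$ of the domain $D_\sigma=S_K\cup\bigcup_{k\in\sigma}P_k$, and let
\[
J_k=\E[F_{\sigma\cup k}(g)-F_{\sigma\setminus k}(g)].
\]
The symbols $F,F^0,F^1,I,\Delta$ refer to $D_\sigma$. Let $\Psi$ be a finite linear combination of the $\varphi_k$ and $\psi_k$ with $|\Psi|+\|\nabla\Psi\|\le1$, and let $|\ell|\le\ell_0$. Let $\sigma$ contain each $k\in\Lambda$ independently with probability $p$, and write $\E_p$ for the average over $\sigma$. Put $g=f-\ell-p\Psi$ and $\Theta(p)=\E_p\E F_\sigma(g)$. Russo's formula gives
\begin{equation}\label{eq:russo}
\Theta'(p)=\E_p\Big[\sum_{k\in\Lambda}J_k-I(\Psi)\Big].
\end{equation}

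\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Since $\ell_c$ is bounded on slabs, we may assume that $\varepsilon=d_H(K,K')$ is small. Take $\Lambda=\{|k|\le R+1\}$ and $P_k=\overline{\Sigma_k(0)}\times K'$, and use the tile $\Sigma_k(1)$.

Let $\pi$ be the nearest-point projection onto $K$. Let $\chi:\R^d\to[0,1]$ be continuous, equal to $1$ on $\overline{\Sigma_k(0)}$ and to $0$ outside $\Sigma_k(1)$. The map
\[
(x,z)\mapsto\big(x,\ z+\chi(x)(\pi(z)-z)\big)
\]
sends crossings of $D_{\sigma\cup k}$ to crossings of $D_{\sigma\setminus k}$. It moves only points of the tile, and by at most $\varepsilon$. Using~\eqref{eq:size}, we get
\[
F^0\le F_{\sigma\setminus k}\le F_{\sigma\cup k}\le F^1,\qquad
F_{\sigma\cup k}(g)\le F_{\sigma\setminus k}(g+\zeta X_k\psi_k),\qquad\zeta=C\varepsilon .
\]
On the event $\zeta X_k\le\frac12$ we apply Lemma~\ref{lem:avg} with $H=F_{\sigma\setminus k}(\,\cdot+m)$. On its complement,
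\[
F_{\sigma\cup k}(g)-F_{\sigma\setminus k}(g)\le\Delta_{k,1}\le2\zeta X_k\Delta_{k,1}.
\]
Hence, by Proposition~\ref{prop:key},
\[
J_k\le C\varepsilon\,\E[X_k\Delta_{k,1}]\le C_*\varepsilon\big(I(\psi_k)+e^{-|k|-\rho}\big)
\]
for a constant $C_*$.

Take $\Psi=C_*\varepsilon\sum_{k\in\Lambda}\psi_k$, so that $|\Psi|+\|\nabla\Psi\|\le C\varepsilon\le1$. By~\eqref{eq:russo}, $\Theta(0)\ge\Theta(1)-Ce^{-\rho}$. Here $\Theta(0)$ is the crossing probability for $\{f>\ell\}\cap S_K$, and $\Theta(1)$ is at least the crossing probability for $\{f>\ell+C\varepsilon\}\cap S_{K'}$. So $\theta(K,\ell)\ge\theta(K',\ell+C\varepsilon)$, and the theorem follows from~\eqref{eq:crit}.
\end{proof}

\section{Comparison of different slabs}\label{sec:slabs}

We now prove Theorem~\ref{thm:strict}. Constants may henceforth also depend on $K$ and $K'$. The pieces added to $S_K$ are the disjoint \emph{handles}
\[
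P_k=\big(k+[-\tfrac14,\tfrac14]^d\big)\times K' .
\]
We call $k$ \emph{interior} if $\Sigma_k(L+2)$ meets neither $A$ nor $B$.

The next lemma provides the comb. Up to an arbitrarily small error, it makes the tile $\Sigma_k(L)$ behave as in $F^0$ when the handle is absent, and as in $F^1$ when the handle is present.

\begin{lemma}\label{lem:comb}
Let $K\subsetneq K'$. For all $L$ and all $M,\varepsilon>0$, there is a continuous compactly supported function $b$ on $\R^n$ with the following property. If $k$ is interior and $u$ is a $C^1$ function with $|u|+\|\nabla u\|\le M$ on $\Sigma_k(L+2)$, then for every $\sigma$,
\[
F_{\sigma\setminus k}(u+b_k)\le F^0(u+\varepsilon\psi_k)
\qquad\text{and}\qquad
F_{\sigma\cup k}(u+b_k)\ge F^1(u-\varepsilon\psi_k).
\]
\end{lemma}

We postpone its proof and first deduce that a handle pays for a local loss of level.

\begin{proposition}\label{prop:handle}
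For every $\eta>0$ there are $L$ and $C_\eta$ such that, for all $\sigma,\rho,R,m$ and all interior $k$,
\[
I(\varphi_k-\eta\psi_k)\le C_\eta\big(J_k+e^{-|k|-\rho}\big).
\]
\end{proposition}

\begin{proof}
Write $\mathcal R=I(\psi_k)+e^{-|k|-\rho}$. We bound $I(\varphi_k)$ in three steps, each with an error of at most $\eta\mathcal R/3$.

\emph{Step 1: from the influence to a tile.}
Letting $\zeta\to0$ in Lemma~\ref{lem:avg} with $Y=1$, we get
\[
I(\varphi_k)\le C_*\,\E[F(g+\varphi_k)-F(g-\varphi_k)]
\]
for a constant $C_*$. Given $\zeta\le\frac12$, choose $L$ such that $\varphi_k\le\zeta\psi_k$ outside $\Sigma_k(L)$. Then $F(g+\varphi_k-\zeta\psi_k)\le F^1(g)$ and $F(g-\varphi_k+\zeta\psi_k)\ge F^0(g)$. By Lemma~\ref{lem:avg}, and Proposition~\ref{prop:key} for the tile $\Sigma_k(0)$,
\[
\E[F(g+\varphi_k)-F(g+\varphi_k-\zeta\psi_k)]\le C\zeta\,\E\Delta_{k,0}\le C\zeta\mathcal R .
\]
The same bound holds for $\E[F(g-\varphi_k+\zeta\psi_k)-F(g-\varphi_k)]$. These constants do not depend on $L$. We can therefore fix $\zeta$, and with it $L$, so that
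\[
I(\varphi_k)\le C_*\,\E[F^1(g)-F^0(g)]+\eta\mathcal R/3 .
\]

\emph{Step 2: discarding large values.}
By Proposition~\ref{prop:key},
\[
\E\big[\one_{X_k>M_0}\big(F^1(g)-F^0(g)\big)\big]\le C_L\mathcal R/M_0 .
\]
Fix $M_0$ so that $C_*C_L/M_0\le\eta/3$. By~\eqref{eq:size}, there is $M$ such that on the event $X_k\le M_0$, the functions $u=g\pm\varepsilon\psi_k$ satisfy the hypothesis of Lemma~\ref{lem:comb} for all $\varepsilon\le\frac14$.

\emph{Step 3: inserting the comb.}
By Lemma~\ref{lem:avg} applied to $F^1$ and to $F^0$, and by Proposition~\ref{prop:key},
\[
\E[F^1(g)-F^1(g-2\varepsilon\psi_k)]+\E[F^0(g+2\varepsilon\psi_k)-F^0(g)]
\le C\varepsilon\,\E\Delta_{k,L}\le C_L\varepsilon\mathcal R .
\]
Fix $\varepsilon\le\frac14$ so that $C_*C_L\varepsilon\le\eta/3$, and let $b$ be given by Lemma~\ref{lem:comb}.

There is a real Schwartz function $a$ such that $h=q*a$ satisfies $|h-b|\le\varepsilon\psi$. To find it, convolve $b$ with an approximate identity whose Fourier transform is smooth and compactly supported. These convolutions converge to $b$ uniformly, with any polynomial weight. Let $h$ be one of them which is close enough, and put $\hat a=\hat h/\hat q$. By~\eqref{eq:ass}, $\hat a$ is smooth and compactly supported.

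On the event $X_k\le M_0$, Lemma~\ref{lem:comb} gives
\begin{align*}
F_{\sigma\cup k}(g+h_k)&\ge F_{\sigma\cup k}(g-\varepsilon\psi_k+b_k)\ge F^1(g-2\varepsilon\psi_k),\\
F_{\sigma\setminus k}(g+h_k)&\le F_{\sigma\setminus k}(g+\varepsilon\psi_k+b_k)\le F^0(g+2\varepsilon\psi_k).
\end{align*}
Combining the three steps,
\[
I(\varphi_k)\le C_*\,\E\big[\one_{X_k\le M_0}\big(F_{\sigma\cup k}(g+h_k)-F_{\sigma\setminus k}(g+h_k)\big)\big]+\eta\mathcal R .
\]
By~\eqref{eq:tame} and~\eqref{eq:CM}, the last expectation is at most $e^{C_aM_0+\|a\|_2^2/2}J_k$. This factor may be very large, but it multiplies none of the error terms. None of the choices made depends on $k,\sigma,\rho,R$ or $m$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Choose $\eta,c_1>0$ such that $\sum_{k\in\Z^d}(\varphi_k-\eta\psi_k)\ge2c_1$. Let $L$ and $C_\eta$ be given by Proposition~\ref{prop:handle}. For large $\rho$ and $R\ge12\rho$, all points of
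\[
\Lambda=\{k\in\Z^d:2\rho\le|k|\le2R/3\}
\]
are interior. Put
\[
\Psi=\delta\sum_{k\in\Lambda}(\varphi_k-\eta\psi_k),
\]
where $\delta\in(0,1/C_\eta]$ is independent of $\rho$ and $R$, and small enough that $|\Psi|+\|\nabla\Psi\|\le1$. By~\eqref{eq:russo} and Proposition~\ref{prop:handle},
\[
\Theta'(p)\ge-\sum_{k\in\Lambda}e^{-|k|-\rho},\qquad\text{and so}\qquad
\Theta(1)\ge\Theta(0)-Ce^{-\rho}.
\]
For large $\rho$ we have $\Psi\ge c_1\delta$ on the annulus $\{3\rho\le|x|\le R/2\}$. A crossing counted by $\Theta(1)$ therefore contains a path across this annulus in $\{f>\ell+c_1\delta\}\cap S_{K'}$. Letting $R\to\infty$ and then $\rho\to\infty$, we obtain
\[
\theta(K',\ell+c_1\delta)\ge\theta(K,\ell)\qquad\text{for all }|\ell|\le\ell_0 .
\]
By~\eqref{eq:crit}, $\ell_c(S_{K'})\ge\ell_c(S_K)+c_1\delta$.
\end{proof}

We finish by constructing the comb.

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
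We translate so that $k=0$, and write $\Sigma=\Sigma_0(L+1)$. Call $\partial\Sigma\times K$ the \emph{wall}. All handles are at distance at least $\frac14$ from $\partial\Sigma$, so every $D_\sigma$ agrees with $S_K$ near the wall. Choose $\alpha\in(0,\frac14)$ such that $2M\alpha\le\varepsilon\psi$ on $\Sigma_0(L+2)$.

Pick finitely many points $w_i=(y_i,z_i)$ of the wall, such that every point of the wall is joined to one of them by a path in the wall of length at most $\alpha$. Since $d\ge2$, we can take the $y_i$ pairwise distinct. Fix $z^*\in K'\setminus K$, and let $y_i'$ be the positive multiple of $y_i$ with $|y_i'|=\frac14$. The \emph{tooth} $\gamma_i$ is the polygonal path
\[
(y_i,z_i)\ \to\ (y_i',z_i)\ \to\ (y_i',z^*).
\]
The teeth are pairwise disjoint, because they lie over distinct rays. Let $\mathcal T$ be the union of the teeth and of the \emph{spine} $[-\frac14,\frac14]^d\times\{z^*\}$. Then $\mathcal T$ is path-connected and contained in $D_{\sigma\cup0}$. The spine is at positive distance from $D_{\sigma\setminus0}$, uniformly in $\sigma$.

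For $\beta>0$, let $U_i$ be the open $\beta$-neighbourhood of $\gamma_i$, and let
\[
O=\{(x,z):\dist(x,\R^d\setminus\Sigma)<\beta\}.
\]
Choose $\beta<\alpha$ so small that
\begin{itemize}
\item the closures $\overline{U_i}$ are pairwise disjoint;
\item the $\beta$-neighbourhood of the spine misses $D_{\sigma\setminus0}$ for all $\sigma$;
\item $\overline{U_i}\cap O$ lies within distance $\alpha$ of $w_i$.
\end{itemize}
The last condition can be met because $w_i$ is the only point of $\gamma_i$ outside $\Sigma$. For $w=(x,z)\in\R^d\times K_0$, define
\[
b(w)=(2M+1)\Big(1-\frac{\dist(w,\mathcal T)}{\beta}\Big)^{+}
-M\Big(1\wedge\frac{\dist(x,\R^d\setminus\Sigma)}{\beta}\Big),
\]
and extend $b$ to a continuous compactly supported function on $\R^n$.

\emph{With the handle.}
Suppose that a crossing of $D_\sigma$ has $u>\varepsilon\psi$ outside $\Sigma_0(L)$. We have $b\ge0$ outside $\Sigma$, so there is nothing to prove unless the crossing meets the wall. In that case, keep its parts before the first visit and after the last visit to the wall. Join these two points to points $w_i$ and $w_j$ by paths in the wall of length at most $\alpha$. Along these paths $u>0$ and $b\ge0$. Finally, join $w_i$ to $w_j$ inside $\mathcal T$, where $u+b\ge1$. The result is a crossing of $D_{\sigma\cup0}$ along which $u+b>0$.

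\emph{Without the handle.}
Suppose that a crossing of $D_{\sigma\setminus0}$ has $u+b>0$. At each of its points outside $\bigcup_iU_i$ we have $b\le0$, and hence $u>0$. Such a point belongs to $O$, since otherwise $b=-M$ there.

Follow the crossing. When it first hits some $\overline{U_i}$, jump along a straight segment to the point of its last visit to $\overline{U_i}$, and continue in the same way from there. There is at most one jump for each $i$. Both ends of a jump lie on $\partial U_i$. They therefore belong to $O$, have $u>0$, and are within distance $\alpha$ of $w_i$. It follows that the segment lies in the convex set $S_K$, avoids $\Sigma_0(L)$, and has $u>-2M\alpha\ge-\varepsilon\psi$. The parts of the crossing that we kept lie in $O$, so they also avoid $\Sigma_0(L)$, and they have $u>0$. Hence $F^0(u+\varepsilon\psi)=1$.
\end{proof}

\end{document}
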